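\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ThmABC}{Theorem}
\renewcommand{\theThmABC}{\Alph{ThmABC}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fi}{\mathfrak{i}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ul}{\underline}
\newcommand{\bBT}{\overline{\mathrm{BT}}{}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
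\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pWin}{pWin}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[The Shimurian BT stack of an arbitrary cocharacter]{The Shimurian BT stack of an arbitrary cocharacter is a gerbe over transversal displays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau proved that the mod $p$ fiber of $\BT_n^{G,\mu}$ is a gerbe over the stack of $n$-truncated displays if $\mu$ is $1$-bounded. For arbitrary $\mu$ we determine the exact locus over which it is a gerbe. This locus is open and is given by explicit conditions that depend on $n$ and $p$. We also obtain a gerbe with abelian band over the whole base when the Witt vectors are replaced by the de Rham--Witt complex in degrees $<m$, where $m$ bounds the weights of $\mu$. For reductive $G$ this condition on $m$ is necessary.
\end{abstract}

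\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $G$ be a smooth affine group scheme over $\ZZ_p$ with Lie algebra $\Fg$, and let $\mu$ be a cocharacter of $G$ over $W(k)$, where $k$ is a finite field of characteristic $p$. It defines a grading $\Fg\otimes W(k)=\bigoplus_i\Fg^i$. We call $\mu$ \emph{$m$-bounded} if $\Fg^i=0$ for $i>m$. We fix $n\ge1$.

For $1$-bounded $\mu$, Gardner and Madapusi \cite{GM} constructed a smooth formal algebraic stack $\BT_n^{G,\mu}$ that generalizes the stack of $n$-truncated Barsotti--Tate groups. Its special fiber maps to the stack of $n$-truncated $(G,\mu)$-displays:
\begin{equation}\label{Eq:phi}
\phi_n:\bBT_n^{G,\mu}\to\Disp_n^{G,\mu}.
\end{equation}
Lau \cite{Lau} proved Drinfeld's conjecture \cite{DrLau} that $\phi_n$ is a gerbe banded by an explicit finite group scheme $\FD_n^{G,\mu}$. The case $G=\GL_h$ goes back to \cite{LauSm,DrLau}, and the case $n=1$ to \cite{DrSh,GM}.

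The morphism \eqref{Eq:phi} exists for every $\mu$, as a morphism of quasisyntomic stacks on the category of quasiregular semiperfect (qrsp) $k$-algebras; see \S\ref{Se:elementary}. For $G=\GL_h$ it sends an $F$-gauge with arbitrary Hodge--Tate weights to its higher display. In this article we remove the hypothesis on $\mu$ from the gerbe theorem in two ways.

First we determine where $\phi_n$ itself is a gerbe. Let $\kappa$ be a perfect field over $k$ and let $g\in G(\kappa)$. The graded vector space $M=\Fg\otimes\kappa$ carries the Frobenius-linear bijection $\Phi=\Ad(g)\circ(1\otimes F)$. We write $y^{\le c}\in M^{\le c}$ and $y^{\ge c}\in M^{\ge c}$ for the projections of $y\in M$. For integers $c_1\le c_2\le\dots$ tending to infinity, define a subspace of $M$ by
\begin{equation}\label{Eq:C}
C(c_1,c_2,\dots)=\{\,y^{\le c_1}\mid y\in M,\ \Phi(y^{\ge c_1})\in C(c_2,c_3,\dots)\,\}.
\end{equation}
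The recursion terminates because the right hand side is $M$ as soon as $c_1$ exceeds all weights. We call $g$ \emph{$n$-transversal} if
\begin{align}
&\Phi(M^{\ge1})+C(\underbrace{1,\dots,1}_{n},p,p^2,\dots)=M,\tag{$T_1$}\\
&\Phi(M^{\ge c})+C(pc,p^2c,\dots)=M\qquad\text{for all }c\ge2.\tag{$T_c$}
\end{align}
A display given by an element of $G(W_n(\kappa))$ is called transversal if the image of this element in $G(\kappa)$ is $n$-transversal.

\begin{ThmABC}\label{Th:A}
Let $\mu$ be arbitrary. The transversal displays are the points of an open substack $\Disp_n^{G,\mu,\mathrm{tr}}$ of $\Disp_n^{G,\mu}$. For a qrsp $k$-algebra $R$, the base change of $\phi_n$ along a morphism $\Spec R\to\Disp_n^{G,\mu}$ is a gerbe if and only if this morphism factors through $\Disp_n^{G,\mu,\mathrm{tr}}$.
\end{ThmABC}

If $\mu$ is $1$-bounded, every display is transversal. If $\mu$ is $2p$-bounded, only $(T_1)$ is a condition. For $n=1$ and $p$-bounded $\mu$ it reads $\Phi(M^{\ge1})+M^{\le1}=M$, which resembles Griffiths transversality. The transversal locus is dense if $G_k$ is connected and $\mu$ is defined over $\ZZ_p$. In general it depends on both $n$ and $p$; see \S\ref{Se:examples}.

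Second, we obtain a gerbe over the whole base by enlarging the Witt vectors. For $m\ge1$ we define a frame $\ul W_n^{(m)}(R)$ whose underlying ring is $H^0(LW_n\Omega_R^{<m})$, where $LW_n\Omega_R^{<m}$ is the derived de Rham--Witt complex of level $n$ truncated in degrees $<m$. The $(G,\mu)$-windows over these frames form a stack $\Disp_n^{G,\mu,(m)}$. It carries an abelian sheaf $\FD_n^{(m)}$, defined by an explicit cokernel \eqref{Eq:D}. For $m=1$ one gets back $\Disp_n^{G,\mu}$ and $\FD_n^{G,\mu}$.

\begin{ThmABC}\label{Th:B}
If $\mu$ is $m$-bounded, the natural morphism
\[
\phi_n^{(m)}:\bBT_n^{G,\mu}\to\Disp_n^{G,\mu,(m)}
\]
is a gerbe banded by $\FD_n^{(m)}$. If $G$ is reductive and $\mu$ is not $m$-bounded, then $\phi_n^{(m)}$ is not a gerbe.
\end{ThmABC}

Every $\mu$ is $m$-bounded for some $m$, and Lau's theorem is the first assertion for $m=1$. The one feature of the $1$-bounded case that is always lost is representability.

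\begin{ThmABC}\label{Th:C}
If $\mu$ is not $1$-bounded, then at every geometric point of\/ $\bBT_n^{G,\mu}$ neither the automorphism sheaf nor the inertia of $\phi_n$ is representable by an algebraic space.
\end{ThmABC}

For reductive $G$ the following are therefore equivalent: $\mu$ is minuscule; $\phi_n$ is a gerbe; $\bBT_n^{G,\mu}$ is algebraic. We compute the inertia of $\phi_n$ at the split ordinary point in Example \ref{Ex:syntomic}, but we do not give a closed formula for it at other points.

\subsection{Reduction to an elementary version}\label{Se:elementary}

For a qrsp $k$-algebra $R$, let $\ul A_n(R)$ be the reduction modulo $p^n$ of the frame given by $A_{\mathrm{cris}}(R)$ and its Nygaard filtration. For $1$-bounded $\mu$, the restriction of $\bBT_n^{G,\mu}$ to qrsp algebras is the quasisyntomic stack associated to the groupoids $\pWin^{G,\mu}(\ul A_n(R))$; see \cite[\S14]{Lau}. We take this as the definition for arbitrary $\mu$. Geometrically, these are the $G$-torsors on $R^{\mathrm{syn}}\otimes\ZZ/p^n$ that are of type $\mu$ locally on $\Spec R$; compare \cite{GM} and \cite[\S1.4]{IKY}.

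The targets of $\phi_n$ and $\phi_n^{(m)}$ come from quotients of $\ul A_n(R)$ by ideals $K$, and the gerbe property means that the maps
\[
\gamma_g:G(K)_\mu\to G(K_0),\qquad h\mapsto\tau(h)^{-1}g\,\sigma(h)g^{-1}
\]
are locally surjective.

\subsection{On the proofs}

The ideals $K$ come from a slope filtration of $A_{\mathrm{cris}}(R)$. We show that they are spanned by images of explicit monomials $f_d$ with exponents $d\in\NN[1/p]^{(I)}$. Given this, the first part of Theorem \ref{Th:B} follows by the argument of \cite[\S10]{Lau}.

That argument rests on the unique lifting lemma, which is not available for Theorem \ref{Th:A}. Instead we use that the linearization of $\gamma_g$ decomposes along the orbits $p^{\ZZ}d$. The conditions $(T_c)$ express its surjectivity on the most restrictive orbits. The nonlinear terms mix the orbits. We control them by the mantissa of $d$, which is constant on orbits and increases under all products that are nonzero modulo $p$. For the converse we construct functionals that detect the relevant monomials after any quasisyntomic cover, and we eliminate the nonlinear terms by working with $c$ variables.

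\subsection{Relation with other work}

The slope filtration is the characteristic $p$ case of the $\infty$-Nygaard filtration of Andriopoulos \cite{An}; see also Zhang \cite{Zh} for its relation with the de Rham--Witt complex. The reduction from qrsp rings to monomial rings was used by Darrell and Riggenbach \cite{DR} in their study of TR, and \S\ref{Se:density} is close to their work. The subspaces \eqref{Eq:C} belong to the canonical filtration of the adjoint $F$-zip; for $F$-zips see \cite{MW}. Gardner and Madapusi point out in the introduction of \cite{GM} that syntomic cohomology of weight $>1$ is not representable; Theorem \ref{Th:C} extends this to all $(G,\mu)$ and all points. The theory of sheared Witt vectors and sheared displays \cite{DrRing,BMV,HL} develops the $1$-bounded case in mixed characteristic, and is not used here.

\subsection{Outline}

After preliminaries in \S\ref{Se:groupoids}, we study the slope filtration in \S\ref{Se:slope} and the $m$-bounded case in \S\ref{Se:bounded}. The linear algebra of transversality is in \S\ref{Se:transversal}. Its sufficiency and necessity are proved in \S\ref{Se:suff} and \S\ref{Se:nec}. The theorems are deduced in \S\ref{Se:conclusions}.

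\section{Frames and $(G,\mu)$-groupoids}\label{Se:groupoids}

We follow the conventions of \cite{LauHF,Lau}. Tensor products with $\Fg$ are taken over $\ZZ_p$.

\subsection{Crystalline frames}

Let $R=P/J$ be a qrsp $k$-algebra, where $P=R^\flat$ is the limit perfection. Let $A=A(R)=A_{\mathrm{cris}}(R)$ with its Frobenius lift $\varphi$, and let $\NNN^i=\varphi^{-1}(p^iA)$, so $\NNN^i=A$ for $i\le0$. We use the following facts from \cite[Proposition 8.12, Theorem 8.14]{BMS}. The ring $A$ is torsion-free, and $A/p$ is the divided power envelope $D_J(P)$. The image of $\NNN^i$ in $A/p$ is the divided power $J^{[i]}$, and $J^{[i]}/J^{[i+1]}=\Gamma^i_R(J/J^2)$. We also use the presentation
\begin{equation}\label{Eq:PD}
D_J(P)=\Gamma_P(J)/(a^{[1]}-a\mid a\in J)
\end{equation}
from \cite[proof of Theorem 3.19]{BO}, which holds for any ideal of any $\FF_p$-algebra.

The frame $\ul A(R)$ is the graded ring $A^\oplus=\bigoplus_{i\in\ZZ}\NNN^i$ with the ring homomorphisms $\sigma,\tau:A^\oplus\to A$, where $\tau_i$ is the inclusion and $\sigma_i=p^{-i}\varphi$. An ideal of this frame is a homogeneous ideal $K$ with $\sigma(K),\tau(K)\subseteq K_0$ and $K_i=K_0$ for $i\le0$. All our frames are quotients of $\ul A(R)$ by such ideals, for example $\ul A_n(R)=\ul A(R)/p^n$.

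Conjugation by $\mu$ defines a grading of the coordinate ring of $G_{W(k)}$. For a graded $W(k)$-algebra $B$ let $G(B)_\mu\subseteq G(B)$ be the group of graded points, and let $\Fg(B)_\mu=\bigoplus_i\Fg^i\otimes_{W(k)}B_i$. For a frame $\ul B$, the groupoid $\pWin^{G,\mu}(\ul B)$ is the quotient of $G(B_0)$ by the right action $g*h=\tau(h)^{-1}g\sigma(h)$ of $G(B)_\mu$.

\subsection{Coordinates}

Let $\Fi$ be the augmentation ideal of $G_{W(k)}$. For a non-unital $W(k)$-algebra $B$ let $G(B)$ be the group of algebra homomorphisms $\Fi\to B$, and similarly for $G(B)_\mu$. If $B$ is an algebra over a $W(k)$-algebra $\Lambda$, then $G(\Lambda)$ acts on $G(B)$ by conjugation in $G(\Lambda\oplus B)$.

We fix a graded linear section of $\Fi\to\Fi/\Fi^2$. Since $G$ is smooth, it gives homogeneous formal coordinates at the identity. For every nil algebra $B$ we obtain a bijection
\[
\ex:\Fg\otimes B\to G(B),
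\]
functorial in $W(k)$-algebra homomorphisms. If $B$ is graded, it restricts to a bijection $\Fg(B)_\mu\to G(B)_\mu$. If $B^2=0$, it is the canonical group isomorphism.

Now let $K$ be a graded nil $W(k)$-algebra, $B$ a nil $\Lambda$-algebra, and $\sigma,\tau:K\to B$ ring homomorphisms, with $\tau$ linear and $\sigma$ Frobenius-linear over $W(k)$. For $g\in G(\Lambda)$ we write $\sigma_g=\Ad(g)\circ\sigma$, both on groups and on Lie algebras. The group $G(K)_\mu$ acts on $G(B)$ by
\[
x*_gh=\tau(h)^{-1}x\,\sigma_g(h),\qquad\text{and we put}\quad\gamma_g(h)=1*_gh.
\]

\begin{Lemma}\label{Le:error}
Let $z\in\Fg\otimes B$ and $y\in\Fg(K)_\mu$, and let $B'\subseteq B$ be a $\Lambda$-subalgebra with $z,\sigma(y),\tau(y)\in\Fg\otimes B'$. Then
\[
\ex(z)*_g\ex(y)=\ex(z+\sigma_g(y)-\tau(y)+\varepsilon)\quad\text{with }\varepsilon\in\Fg\otimes B'^2.
\]
\end{Lemma}

\begin{proof}
We have $y\in\Fg\otimes K'$ for the ungraded subalgebra $K'=\sigma^{-1}(B')\cap\tau^{-1}(B')$. Pass to $K'/K'^2$ and $B'/B'^2$, where $\ex$ is the canonical isomorphism.
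\end{proof}

\subsection{Fibers}

Let $K\subseteq\ul A_n(-)$ be a functorial nil ideal, and let $\phi$ be the morphism of stacks associated to $\pWin^{G,\mu}(\ul A_n)\to\pWin^{G,\mu}(\ul A_n/K)$.

\begin{Lemma}\label{Le:fibers}
Every object of the target of $\phi$ is locally the image $\bar g$ of some $g\in G(A(R)/p^n)$. The morphism $\phi$ is a gerbe over $\bar g$ if and only if $\gamma_g:G(K)_\mu\to G(K_0)$ is a locally surjective map of presheaves on qrsp $R$-algebras. The inertia of $\phi$ at $g$ is the sheaf associated to $\gamma_g^{-1}(1)$.
\end{Lemma}

\begin{proof}
If $B\to B'$ is a surjection of unital graded $W(k)$-algebras with nil kernel, then $G(B_0)\to G(B'_0)$ and $G(B)_\mu\to G(B')_\mu$ are surjective. Indeed, we may assume that $B$ is finitely generated, and then that the kernel has square zero. A lift exists by smoothness, and the degree-preserving part of a lift of a graded point is again a ring homomorphism.

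This gives the first assertion. It also shows that every object of the fiber over $\bar g$ is locally isomorphic to $xg$ with $x\in G(K_0)$. Morphisms in the fiber are locally given by elements $h\in G(K)_\mu$, and $(xg)*h=(x*_gh)g$.
\end{proof}

\section{The slope filtration}\label{Se:slope}

\subsection{Definition}

For $m,r\ge1$ and $i\in\ZZ$ let
\[
S^m_{i,r}=\{x\in A\mid\varphi^j(x)\in p^{\max(i,m)+(j-1)m}A\text{ for }1\le j\le r\}\subseteq\NNN^i.
\]
Let $S^m_i=\bigcap_rS^m_{i,r}$ and $S^m=\bigoplus_iS^m_i$. It is immediate that $S^m$ is an ideal of the frame $\ul A(R)$, that $S^m_i=S^m_0$ for $i\le m$, and that $S^mS^{m'}\subseteq S^{m+m'}$. In particular $\sigma_m$ is an endomorphism of $S_0^m$. Let $\bar S^m$ be the image of $S^m$ in $A^\oplus/p^n$, and put
\[
\ul W_n^{(m)}(R)=\ul A_n(R)/\bar S^m.
\]
We define $\Disp_n^{G,\mu,(m)}$ as the stack associated to $\pWin^{G,\mu}(\ul W_n^{(m)})$.

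\begin{Lemma}\label{Le:S}
For $x\in S^m_i$ we have $x^p\in pS^m_{pi}$, so $S^m/p^n$ is nil. The frame $\ul W_n^{(1)}(R)$ is the truncated Witt frame, and $\phi_n^{(1)}=\phi_n$.
\end{Lemma}

\begin{proof}
Every $y\in\NNN^1$ satisfies $y^p\in pA$. This applies to $x$ and to $p^{-e}\varphi^j(x)$, where $e=\max(i,m)+(j-1)m$. Hence $x^p/p\in A$ and $\varphi^j(x^p/p)\in p^{pe}A$, which gives the first assertion.

By \cite[\S6]{Lau}, $\phi_n$ is induced by the reduction modulo $p^n$ of a surjective frame homomorphism $\varrho:\ul A(R)\to\ul W(R)$ with $\varrho_i=V\varrho_0\sigma_i$ for $i\ge1$, and $\varrho_0^{-1}(VW(R))=\NNN^1$. In particular $\varrho_0=V\varrho_0\sigma_1$ on $\NNN^1$. So $\ker\varrho_0$ is stable under $\sigma_1$ and lies in $S^1_0$. Conversely $\varrho_0(S_0^1)\subseteq\bigcap_jV^jW(R)=0$. For $i\ge1$ we get $\ker\varrho_i=\sigma_i^{-1}(S^1_0)=S^1_i$.
\end{proof}

\subsection{Monomial rings}\label{Se:monomial}

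For a perfect $k$-algebra $P$ and a set $I$ let
\[
P_I=P[x_\alpha^{1/p^\infty}\mid\alpha\in I],\qquad J_I=(x_\alpha\mid\alpha\in I),\qquad R_I=P_I/J_I.
\]
We call the qrsp ring $R_I$ a \emph{monomial ring} over $P$. For an exponent $d\in\NN[1/p]^{(I)}$ put
\[
|d|=\sum_\alpha\lfloor d_\alpha\rfloor,\qquad\nu(d)=\sum_{j\ge1}|p^{-j}d|,\qquad e_d=p^{-\nu(d)}\prod_\alpha[x_\alpha]^{d_\alpha}.
\]
Here $\nu(d)$ is the $p$-adic valuation of $\prod_\alpha\lfloor d_\alpha\rfloor!$. Thus $A(R_I)$ is the $p$-completion of the ring $\bigoplus_dW(P)e_d$, and $\varphi(e_d)=p^{|d|}e_{pd}$. Consequently $\NNN^i$ has the topological basis $p^{\max(0,i-|d|)}e_d$.

Fix $m\ge1$. For $d\ne0$ put
\begin{gather*}
s(d)=\sum_{j\ge0}\max(0,m-|p^jd|),\qquad c(d)=\max(m,|d|),\\
f_d=p^{s(d)}e_d,\qquad f_{d,i}=p^{\max(0,i-c(d))}f_d.
\end{gather*}
Then $\varphi(f_d)=p^{c(d)}f_{pd}$, so that
\begin{equation}\label{Eq:f}
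\tau_i(f_{d,i})=p^{\max(0,i-c(d))}f_d,\qquad\sigma_i(f_{d,i})=p^{\max(0,c(d)-i)}f_{pd}.
\end{equation}
Let $L_i=\bigoplus_{d\ne0}W(P)f_{d,i}$ and $L=\bigoplus_iL_i$.

\begin{Lemma}\label{Le:monomial}
In $A(R_I)$ we have $L_i=S_i^m\cap\bigoplus_dW(P)e_d$ and $S^m_{i,r}\subseteq L_i+p^rA(R_I)$. In particular $L$ is a graded $W(P)$-algebra, and $L/p^n$ is nil.
\end{Lemma}

\begin{proof}
The conditions that define $S^m_{i,r}$ can be checked for each term $we_d$ separately. They say that $w$ is divisible by $p^{b_j}$ for $1\le j\le r$, where
\[
b_j=\max(0,i-m)+\sum_{0\le l<j}(m-|p^ld|).
\]
The summands are non-increasing in $l$. For $d\ne0$ it follows that the maximum of $0$ and all $b_j$ is $s(d)+\max(0,i-c(d))$, while for $d=0$ the $b_j$ are unbounded. This gives the first equality. Let $we_d\in S^m_{i,r}$. If $|p^rd|\ge m$, then $b_j\le b_r$ for $j\ge r$, so $we_d\in L_i$. Otherwise $b_r\ge r$. Since almost all terms of an element of $A(R_I)$ are divisible by $p^r$, the inclusion follows. The last assertion follows from the first one and Lemma \ref{Le:S}.
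\end{proof}

\subsection{Density of monomials}\label{Se:density}

Let $R=P/J$ be qrsp with $P=R^\flat$. A family of generators $(a_\alpha)_{\alpha\in I}$ of $J$ gives a homomorphism $\pi:R_I\to R$ with $x_\alpha^{1/p^j}\mapsto a_\alpha^{1/p^j}$. We call $\pi$ a \emph{presentation} of $R$.

\begin{Prop}\label{Pr:density}
For every presentation we have $S^m_{i,r}(R)\subseteq\pi(L_i)+p^rA(R)$. In particular, $\pi:L\to\bar S^m(R)$ is surjective.
\end{Prop}

\begin{proof}
The second assertion follows from the first with $r=n+\max(i,0)$. By Lemma \ref{Le:monomial} it suffices to show that $S^m_{i,r}(R_I)\to S^m_{i,r}(R)$ is surjective, and we may assume $i\ge m$. Via $y_0$, the module $S^m_{i,r}$ is the kernel of
\begin{equation}\label{Eq:partial}
\partial:\NNN^i\oplus(\NNN^m)^{r-1}\to A^{r-1},\qquad(y_0,\dots,y_{r-1})\mapsto(\sigma(y_{j-1})-y_j)_{1\le j<r}.
\end{equation}

\emph{The map $\partial$ is surjective for monomial rings.} By $p$-completeness it suffices to hit $we_d$, placed in position $j$, modulo $p$. If $|d|\ge m$, take $y_l=0$ for $l<j$, $y_j=-we_d$, and $y_{l+1}=\sigma_m(y_l)$ for $l\ge j$. If $|d|<m$, take $y_{j-1}=F^{-1}(w)p^{i'-|d/p|}e_{d/p}$, where $i'\in\{i,m\}$ is the degree of $y_{j-1}$, and all other $y_l=0$. This works because $y_{j-1}\in pA$.

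\emph{The map $\pi$ is surjective on each $\NNN^l$.} It is surjective on $A/p$, hence on $A$, and on each $J^{[l]}$. Now use induction and the exact sequences $0\to\NNN^{l-1}\xrightarrow p\NNN^l\to J^{[l]}\to0$.

Let $Q\subseteq A^\oplus(R_I)$ be the kernel of $\pi$. By the snake lemma it remains to show that $\partial$ is surjective on $Q$. Let $P'=P_I\times_PP_I$ and $J'=J_I\times_JJ_I$, and let $R'$ be the monomial ring over $P'$ with variables indexed by $J'$. It maps onto $P'/J'$, so there are two homomorphisms $q_1,q_2:R'\to R_I$ with $\pi q_1=\pi q_2$. The map $q_1-q_2:A^\oplus(R')\to Q$ commutes with $\partial$. Since $\partial$ is surjective for $R'$, it suffices to show that $q_1-q_2:A(R')\to Q_0$ is surjective.

This can be checked modulo $p$. As $A(R)$ is torsion-free, $Q_0/p$ is the kernel of $D_{J_I}(P_I)\to D_J(P)$. The image of $A(R')$ in it is the image $\mathfrak a$ of $q_1-q_2:D_{J'}(P')\to D_{J_I}(P_I)$. This is an ideal, because the diagonal is a common section of $q_1$ and $q_2$. Modulo $\mathfrak a$, the elements $b\in P_I$, and the elements $b^{[l]}$ with $b\in J_I$, depend only on the image of $b$ in $P$. So \eqref{Eq:PD} gives an inverse of $D_{J_I}(P_I)/\mathfrak a\to D_J(P)$.
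\end{proof}

\subsection{Relation with the de Rham--Witt complex}

The following explains the frames $\ul W_n^{(m)}$; it is not needed for the proofs. Let $LW_n\Omega^{<m}$ be the left Kan extension of $W_n\Omega^{<m}$ from smooth $\FF_p$-algebras.

\begin{Prop}
For qrsp $R$ we have $A/(p^nA+S^m_0)\cong H^0(LW_n\Omega_R^{<m})$.
\end{Prop}

\begin{proof}
For a smooth algebra define a subcomplex $\FFF^m\subseteq W\Omega$ with terms $p^{n(m-1-l)}V^nW\Omega^l$ for $l<m$ and $W\Omega^l$ for $l\ge m$. The Nygaard filtration $\NNN^mW\Omega$ is given by the same formula with $n=1$. On it, $p^{-m}\varphi$ is bijective onto $W\Omega^l$ in degrees $l<m$, and the inclusion is bijective in degrees $l\ge m$. Hence the analogue of \eqref{Eq:partial} for $W\Omega$, with $i=m$ and $r=n$, is termwise surjective with kernel $\FFF^m$. By \cite[Theorem 8.14]{BMS}, the $p$-completed left Kan extension of $\NNN^mW\Omega$ has the value $\NNN^m$ at $R$. The map \eqref{Eq:partial} is surjective for $R$ since it is so for $R_I$. Hence the $p$-completed left Kan extension of $\FFF^m$ has the value $S^m_{0,n}$, in degree zero.

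The surjection $X=W\Omega/(p^nW\Omega+\FFF^m)\to W_n\Omega^{<m}$ is a quasi-isomorphism. To see this we use that the kernel of $W\Omega\to W_n\Omega$ is $V^nW\Omega+dV^nW\Omega$, and that $dx\in p^nW\Omega$ implies $x\in F^nW\Omega$ \cite[I.3]{Il}. Up to a boundary, a cocycle of degree $l$ in the kernel is represented by an element $V^nx$. If $l\ge m-1$, this is zero in $X$. If $l<m-1$, then $dV^nx\in V^nW\Omega$. So $dx=F^ndV^nx$ is divisible by $p^n$, and $V^nx\in V^nF^nW\Omega=p^nW\Omega$.

Finally, with $\FFF^0=W\Omega$ there is an exact sequence
\[
0\to\FFF^{m-1}\to W\Omega\oplus\FFF^m\xrightarrow{(p^n,1)}W\Omega\to X\to0.
\]
Thus $H^0(LW_n\Omega_R^{<m})=A/(p^nA+S^m_{0,n})$, and Proposition \ref{Pr:density} concludes.
\end{proof}

\section{The $m$-bounded case}\label{Se:bounded}

Let $R$ be qrsp and $S=S^m$. Let $T_0\subseteq S_0/p^n$ be the $A$-submodule of elements killed by a power of $\sigma_m$, and let
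\[
T_i=\{x\in S_i/p^n\mid\sigma_i(x),\tau_i(x)\in T_0\}.
\]
Then $T=\bigoplus_iT_i$ is a graded nil algebra over $A^\oplus/p^n$, and $\tau_i:T_i\to T_0$ is bijective for $i\le m$. By \eqref{Eq:f}, $T$ contains the image of $L$ for any presentation, because $c(p^jd)\to\infty$. So Proposition \ref{Pr:density} gives an exact sequence
\begin{equation}\label{Eq:hatW}
0\to\hat W_n^{(m)}\to T\to\bar S^m\to0,
\end{equation}
which defines its first term $\hat W=\hat W_n^{(m)}(R)$. Since $\hat W\subseteq(S\cap p^nA^\oplus)/p^nS$, it is annihilated by $S$ and by $p^n$. Hence for an object $\bar g$ of $\pWin^{G,\mu}(\ul W_n^{(m)}(R))$ we can define
\begin{equation}\label{Eq:D}
D_n^{(m)}(R,\bar g)=\coker\bigl(\sigma_{\bar g}-\tau:\Fg(\hat W)_\mu\to\Fg\otimes\hat W_0\bigr).
\end{equation}
This is functorial in $R$ and $\bar g$, where a morphism $h$ acts by $\Ad(\tau(h))$. We denote the associated sheaf on $\Disp_n^{G,\mu,(m)}$ by $\FD_n^{(m)}$. For $m=1$, in degrees $\le1$ the sequence \eqref{Eq:hatW} is the exact sequence of \cite[\S9.3]{Lau} with first term $\hat W(R[F^n])^\oplus$. So $\FD_n^{(1)}=\FD_n^{G,\mu}$ for $1$-bounded $\mu$ by \cite[\S12]{Lau}.

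\begin{Prop}\label{Pr:bounded}
Let $\mu$ be $m$-bounded and let $g\in G(A/p^n)$ have image $\bar g$. Then $\gamma_g:G(\bar S^m)_\mu\to G(\bar S^m_0)$ is surjective, and there is a group isomorphism $\gamma_g^{-1}(1)\cong D_n^{(m)}(R,\bar g)$, functorial in $R$ and $g$.
\end{Prop}

\begin{proof}
We follow \cite[\S10]{Lau}. The coordinates $\ex$ show that $\tau:G(T)_\mu\to G(T_0)$ is bijective. Let $\psi=\sigma_g\tau^{-1}$ and let $T_{0,j}\subseteq T_0$ be the kernel of $\sigma_m^j$; this is an $A$-submodule and hence an ideal. Since $\sigma_i=p^{m-i}\sigma_m$ for $i\le m$, the endomorphism $\psi$ maps $G(T_{0,j})$ into $G(T_{0,j-1})$. So $\psi$ is locally nilpotent, and $x\mapsto x^{-1}\psi(x)$ is bijective with inverse $z\mapsto\cdots\psi^2(z^{-1})\psi(z^{-1})z^{-1}$. Therefore
\[
\tilde\gamma_g:G(T)_\mu\to G(T_0),\qquad h\mapsto\tau(h)^{-1}\sigma_g(h)
\]
is bijective. The coordinates also show that \eqref{Eq:hatW} stays exact under $G(-)_\mu$ and $G(-_0)$. Hence $\gamma_g$ is surjective.

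Let $\tilde E\subseteq G(T)_\mu$ be the inverse image of the group $\gamma_g^{-1}(1)$. Then $\tilde\gamma_g$ maps $\tilde E$ bijectively onto $G(\hat W_0)=\Fg\otimes\hat W_0$. This subgroup is central in $G(T_0)$ since $\hat W_0T_0=0$. For $h,h'\in\tilde E$ we get
\[
\tilde\gamma_g(hh')=\tau(h')^{-1}\tilde\gamma_g(h)\sigma_g(h')=\tilde\gamma_g(h)\tilde\gamma_g(h').
\]
On $G(\hat W)_\mu=\Fg(\hat W)_\mu$ the map $\tilde\gamma_g$ is $\sigma_{\bar g}-\tau$. Thus $\gamma_g^{-1}(1)=\tilde E/G(\hat W)_\mu$ is isomorphic to \eqref{Eq:D}. Functoriality in $R$ is clear. Functoriality in $g$ follows from the identity $\tilde\gamma_g\circ\Ad(h)=\Ad(\tau(h))\circ\tilde\gamma_{g*h}$ for $h\in G(A^\oplus/p^n)_\mu$.
\end{proof}

\section{Transversality}\label{Se:transversal}

From now on $\mu$ is arbitrary. We fix $b\ge1$ such that $\mu$ is $b$-bounded.

Let $P$ be a perfect $k$-algebra, $g\in G(P)$, $M=\Fg\otimes P$, and $\Phi=\Ad(g)\circ(1\otimes F)$. For a non-decreasing unbounded sequence $\bc=(c_0,c_1,\dots)$ of positive integers define
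\[
\Delta_{\bc}:\bigoplus_{j\ge0}M\to\bigoplus_{j\ge1}M,\qquad(y_j)_j\mapsto\bigl(\Phi(y_{j-1}^{\ge c_{j-1}})-y_j^{\le c_j}\bigr)_{j\ge1}.
\]
We single out the sequences
\[
\bt^1=(\underbrace{1,\dots,1}_{n+1},p,p^2,\dots),\qquad\bt^c=(c,pc,p^2c,\dots)\quad(c\ge2).
\]
We call $\bc$ \emph{admissible} if $(c_j,c_{j+1},\dots)\ge\bt^{c_j}$ termwise for every $j\ge0$. Each $\bt^c$ is admissible.

\begin{Lemma}\label{Le:field}
If $P$ is a field, the following are equivalent.
\begin{enumerate}
\item The element $g$ is $n$-transversal.
\item The map $\Delta_{\bc}$ is surjective for every admissible $\bc$.
\item The map $\Delta_{\bc}$ is surjective for $\bc=\bt^1,\dots,\bt^b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Unwinding \eqref{Eq:C} shows the following. An element $\xi\in M$, placed in position $j+1$, lies in the image of $\Delta_{\bc}$ modulo the positions $\le j$ if and only if
\begin{equation}\label{Eq:sum}
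\xi\in\Phi(M^{\ge c_j})+C(c_{j+1},c_{j+2},\dots).
\end{equation}
By induction on $j$, the map $\Delta_{\bc}$ is surjective if and only if the right hand side is $M$ for all $j\ge0$. Since $(T_c)$ is automatic for $c>b$, this gives (3)$\Rightarrow$(1).

We have $M^{<c_1}\subseteq C(c_1,c_2,\dots)\subseteq M^{\le c_1}$. Together with \eqref{Eq:C} this shows that $C$ is increasing for the lexicographic order. So for admissible $\bc$ the right hand side of \eqref{Eq:sum} contains the left hand side of $(T_{c_j})$. This gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.
\end{proof}

\begin{Lemma}\label{Le:ring}
The set of points of $\Spec P$ where $g$ is $n$-transversal is open. If it contains all closed points, then $\Delta_{\bc}$ is surjective for every admissible $\bc$.
\end{Lemma}

\begin{proof}
Let $a\in P$ act on the summand in position $j$ by $a^{p^j}$. Then $\Delta_{\bc}$ is a $P$-linear map of free modules, compatible with base change to the residue fields. Choose $N\ge1$ with $c_N>b$. The map $\Delta_{\bc}$ is the direct sum of its restriction to the positions $\le N$ and of $-1$ on the positions $>N$. So its cokernel is finitely generated. Now use Lemma \ref{Le:field} and Nakayama's lemma.
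\end{proof}

\section{Transversality is sufficient}\label{Se:suff}

We use the notation of \S\ref{Se:monomial} with $m=1$, here and in the remaining sections unless stated otherwise. For $d\ne0$ put
\[
v(d)=\lfloor\log_p\max_\alpha d_\alpha\rfloor,\qquad\omega(d)=p^{-v(d)}\sum_\alpha d_\alpha.
\]
Then $s(d)=\max(0,-v(d))$. We call $\omega(d)$ the \emph{mantissa} of $d$. It satisfies $\omega(pd)=\omega(d)$.

\begin{Lemma}\label{Le:product}
Let $v(d)\ge v(d')$. If $f_df_{d'}\notin pL_0$, then $v(d')\ge0$ and $v(d+d')=v(d)$.
\end{Lemma}

\begin{proof}
We have $f_df_{d'}=p^{a+a'}f_{d+d'}$, where $a=s(d)+s(d')-s(d+d')\ge s(d')$ and
\[
a'=\sum_{j\ge1}\bigl(|p^{-j}(d+d')|-|p^{-j}d|-|p^{-j}d'|\bigr).
\]
All terms of this sum are non-negative. If $a+a'=0$, then $s(d')=0$, so $v(d')\ge0$. The term with $j=v(d)+1$ then gives $|p^{-j}(d+d')|=0$, so $v(d+d')=v(d)$.
\end{proof}

For $\xi=\sum_i\xi^i\in\Fg\otimes W(P)$ we write $\xi\langle d\rangle=\sum_i\xi^if_{d,i}\in\Fg(L)_\mu$. For $g\in G(W(P))$, formula \eqref{Eq:f} gives
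\begin{equation}\label{Eq:linear}
\tau(\xi\langle d\rangle)\equiv\xi^{\le c(d)}f_d,\qquad\sigma_g(\xi\langle d\rangle)\equiv\Phi(\xi^{\ge c(d)})f_{pd}\qquad\text{modulo }\Fg\otimes pL_0.
\end{equation}

\begin{Prop}\label{Pr:suff}
Let $R$ be qrsp and $P=R^\flat$. Let $g\in G(W(P))$ be such that its image in $G(R)$ is $n$-transversal at all points of $\Spec R$. Then $\gamma_g:G(\bar S^1(R))_\mu\to G(\bar S^1_0(R))$ is surjective.
\end{Prop}

\begin{proof}
Choose a presentation $R_I\to R$ and let $\bar L$ be the image of $L_0$ in $A(R_I)/p^n$. By Proposition \ref{Pr:density}, $\bar L\to\bar S_0^1(R)$ is surjective. So it suffices to show that $H=G(L/p^n)_\mu$ acts transitively on $G(\bar L)$ under $*_g$. A given element involves only finitely many variables, so we may assume that $I$ is finite.

\emph{Step 1: the linear problem.} The $P$-module $\bar L/p$ is free with basis the $f_d$ with $s(d)<n$. Each orbit of $p^{\ZZ}$ on the nonzero exponents contains a unique $d$ with $s(d)=n$, and the basis elements in this orbit are the $f_{p^jd}$ with $j\ge1$. The sequence $\bc=(c(p^jd))_{j\ge0}$ is admissible, because $|p^nd|\ge1$ and $|pd'|\ge p|d'|$ for all $d'$. By \eqref{Eq:linear}, the map $\sigma_g-\tau$ on this orbit is $\Delta_{\bc}$.

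The kernel of $P\to R$ lies in the Jacobson radical, so $\Delta_{\bc}$ is surjective by Lemma \ref{Le:ring}. We conclude: if $z\in\Fg\otimes\bar L/p$ is supported on a union of orbits, there is $y\in\Fg(L)_\mu$, supported on the same orbits, with $z+\sigma_g(y)-\tau(y)=0$ in $\Fg\otimes\bar L/p$.

\emph{Step 2: small exponents.} Let $Z\subseteq\bar L$ be the ideal spanned by $p\bar L$ and the $f_d$ with $|d|>b$. For real $a\ge0$ let $B^{(a)}\subseteq\bar L/Z$ be the span of the $f_d$ with $\omega(d)\ge a$. We claim that
\[
B^{(a)}\cdot B^{(a)}\subseteq B^{(a+1/b)}.
\]
Indeed, assume that $f_df_{d'}\ne0$ in $\bar L/Z$ and $v(d)\ge v(d')$. Lemma \ref{Le:product} gives $\sum_\alpha d'_\alpha\ge1$ and $v(d+d')=v(d)\ge0$. Moreover $p^{v(d)}\le|d|\le b$. Hence
\[
\omega(d+d')=\omega(d)+p^{-v(d)}\textstyle\sum_\alpha d'_\alpha\ge\omega(d)+1/b.
\]
Let $z\in\Fg\otimes B^{(a)}$. Since $\omega$ is constant on orbits, Step 1 gives $y$ with $\sigma(y),\tau(y)\in\Fg\otimes B^{(a)}$ and $z+\sigma_g(y)-\tau(y)=0$. By Lemma \ref{Le:error}, $\ex(z)*_g\ex(y)$ lies in $G(B^{(a+1/b)})$. Now $B^{(0)}=\bar L/Z$, and $B^{(a)}=0$ for $a\ge p\cdot\#I$. So every $H$-orbit in $G(\bar L)$ meets $G(Z)$.

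\emph{Step 3: large exponents.} Let $z\in\Fg\otimes Z$. Write $z\equiv\sum_{|d|>b}\xi_df_d$ modulo $p\bar L$, and put $y=\sum\xi_d\langle d\rangle$. Then $\tau(y)\equiv z$ and $\sigma(y)\equiv0$ by \eqref{Eq:linear}. Hence $\ex(z)*_g\ex(y)$ is trivial in $G(\bar L/p)$.

\emph{Step 4: powers of $p$.} Let $z\in\Fg\otimes p^r\bar L$ with $r\ge1$. By Step 1 there is $y\in p^r\Fg(L)_\mu$ with $z+\sigma_g(y)-\tau(y)\in\Fg\otimes p^{r+1}\bar L$. Lemma \ref{Le:error} gives $\ex(z)*_g\ex(y)\in G(p^{r+1}\bar L)$. Since $p^n\bar L=0$, every orbit contains $1$.
\end{proof}

\section{Transversality is necessary}\label{Se:nec}

\subsection{Functionals}

Let $P/J$ be a qrsp ring with $P$ perfect, let $P/J\to\kappa'$ be a homomorphism to a field, and let $\ell:J\to\bigoplus_{\alpha=1}^c\kappa'X_\alpha$ be a $P$-linear map. By \eqref{Eq:PD} there is a $P$-algebra homomorphism
\[
\lambda:D_J(P)\to\kappa'\langle X_1,\dots,X_c\rangle/(X_1,\dots,X_c),\qquad a^{[l]}\mapsto\ell(a)^{[l]}.
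\]
The target is the quotient of the divided power algebra by an ordinary ideal. It has the basis $X^{[d]}$ with $d\in p\NN^c$. If $c=1$, we also have $P$-linear maps
\[
\theta_l:J^{[l]}\to J^{[l]}/J^{[l+1]}=\Gamma^l(J/J^2)\xrightarrow{\Gamma^l(\ell)}\kappa'.
\]
We regard $\lambda$ and $\theta_l$ as maps on $A$ and on $\NNN^l$. They are natural in $(P,J,\ell)$.

\begin{Lemma}\label{Le:ell}
Let $R$ be the monomial ring in $x_1,\dots,x_c$ over a perfect field, and let $R\to R'=P'/J'$ be a quasisyntomic cover with $R'$ qrsp and $P'=R'^\flat$. Let $\kappa'$ be the residue field of a maximal ideal of $R'$. There is a $P'$-linear map $\ell:J'\to\bigoplus_\alpha\kappa'X_\alpha$ with $\ell(x_\alpha)=X_\alpha$.
\end{Lemma}

\begin{proof}
The cotangent complex $L_{R'/R}$ has Tor amplitude in $[-1,0]$. So $H_1(L_{R/\FF_p}\otimes^L\kappa')\to H_1(L_{R'/\FF_p}\otimes^L\kappa')$ is injective. The source has the basis $x_1,\dots,x_c$, and the target is $J'\otimes_{P'}\kappa'$.
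\end{proof}

\subsection{The Witt frame}

\begin{Prop}\label{Pr:nec}
Let $\kappa$ be a perfect field over $k$ and $g\in G(W(\kappa))$. If $\phi_n$ is a gerbe over the display defined by $g$, then this display is transversal.
\end{Prop}

\begin{proof}
We prove $(T_c)$ for a given $c\ge1$. Let $R$ be the monomial ring over $\kappa$ in $c$ variables. For $j\ge0$ put
\[
d^{(j)}=p^{j-n}\quad\text{if }c=1,\qquad d^{(j)}=(p^j,\dots,p^j)\quad\text{if }c\ge2.
\]
The sequence of the numbers $\max(1,|d^{(j)}|)$ is $\bt^c$. Let $\xi\in\Fg\otimes W(\kappa)$ and $z=\xi f_{d^{(1)}}$. By Lemma \ref{Le:fibers} there are a quasisyntomic cover $R\to R'=P'/J'$ and $h'\in G(\bar S^1(R'))_\mu$ with $\gamma_g(h')=\ex(z)$. Choose $\kappa'$ and $\ell$ as in Lemma \ref{Le:ell}; the field $\kappa'$ is perfect.

\emph{Step 1: transfer to a monomial ring over $\kappa'$.} The ideal $J'$ is generated by $x_1,\dots,x_c$ and the elements of $\ker\ell$. Let $\pi:R''\to R'$ be the corresponding presentation. Let $q:R''\to R\otimes_\kappa\kappa'$ be the homomorphism that extends $P'\to\kappa'$, preserves the first $c$ variables and their roots, and kills all roots of the other variables. We denote the algebras of \S\ref{Se:monomial} for $R''$ and $R\otimes\kappa'$ by $L''$ and $L$. Equip $R\otimes\kappa'$ with the linear map $x_\alpha\mapsto X_\alpha$. Its pullback under $q$ equals the pullback of $\ell$ under $\pi$. Hence $\lambda\pi=\lambda q$, and $\theta_1\pi=\theta_1q$ if $c=1$.

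Let $\Sigma=\{d^{(j)}\mid j\ge1\}$ if $c=1$, and $\Sigma=p\NN^c\setminus\{0\}$ if $c\ge2$. Let $Y\subseteq L_0$ consist of the elements whose coefficient at $f_d$ is divisible by $p$ for all $d\in\Sigma$. We claim:
\begin{equation}\label{Eq:claim}
u\in L''_0\text{ and }\pi(u)\in p^nA(R')\quad\Longrightarrow\quad q(u)\in Y.
\end{equation}
Indeed, on $L_0$ the map $\lambda$ sends $f_d$ to a unit multiple of $X^{[d]}$ if $d\in p\NN^c$, and to zero otherwise. As $\lambda(q(u))=0$, this settles the exponents in $p\NN^c$. There remain $c=1$ and $d=p^{-r}$ with $0\le r<n$. We have $\sigma_1^r(\pi(u))\in pA(R')$, so $\theta_1\sigma_1^r(q(u))=0$. Now $\theta_1(f_d)$ is $1$ for $d=1$ and $0$ for all other $d$. Hence $\theta_1\sigma_1^r$ is the $p^r$-th power of the coefficient at $f_{p^{-r}}$ modulo $p$. This proves \eqref{Eq:claim}.

Let $L^+\subseteq L_0$ be the subalgebra spanned by the $f_d$ with all $d_\alpha>0$. If two such exponents have the sum $d^{(j)}$, both have a smaller value of $v$ than $d^{(j)}$. By Lemma \ref{Le:product},
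\begin{equation}\label{Eq:indec}
\text{on $(L^+)^2$ the coefficient at each $f_{d^{(j)}}$ is divisible by $p$.}
\end{equation}
The module $Y$ is an ideal of $L_0$. For $c=1$ this follows from \eqref{Eq:indec} since $L^+=L_0$, and for $c\ge2$ we have $Y=L_0\cap\ker\lambda$.

By Proposition \ref{Pr:density} we can lift $h'$ to $h''\in G(L''/p^n)_\mu$. Then $\gamma_g(h'')=\ex(z+u)$ for some $u\in\Fg\otimes L_0''$ with $\pi(u)\in\Fg\otimes p^nA(R')$. By \eqref{Eq:claim}, the element $h=q(h'')\in G(L/p^n)_\mu$ satisfies
\begin{equation}\label{Eq:modY}
\gamma_g(h)=\ex(z)\quad\text{in }G(L_0/Y).
\end{equation}

\emph{Step 2: linearization.} Let $r_\alpha$ be the endomorphism of $R\otimes\kappa'$ that kills all roots of $x_\alpha$ and fixes those of the other variables. It fixes $f_{d,i}$ if $d_\alpha=0$ and kills it otherwise. So $r_\alpha$ preserves $Y$ and kills $z$, and \eqref{Eq:modY} gives $\gamma_g(r_\alpha(h))=1$ in $G(L_0/Y)$. Hence $r_\alpha(h)^{-1}h$ also satisfies \eqref{Eq:modY}. The $r_\alpha$ are commuting idempotents. After making this replacement for $\alpha=1,\dots,c$ in turn, we have $r_\alpha(h)=1$ for all $\alpha$.

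Thus $h=\ex(y)$ with $y=\sum_dy_d\langle d\rangle$, where all entries of each $d$ in the sum are positive. Lemma \ref{Le:error} gives
\[
\sigma_g(y)-\tau(y)\equiv z\quad\text{modulo }\Fg\otimes(Y+(L^+)^2).
\]
Compare the coefficients at $f_{d^{(j)}}$ for $j\ge1$. By \eqref{Eq:linear} and \eqref{Eq:indec}, the map $\Delta_{\bt^c}$ over $\kappa'$ sends the reduction of $(y_{d^{(j)}})_{j\ge0}$ to the reduction of $(\xi,0,0,\dots)$. By \eqref{Eq:sum}, the reduction of $\xi$ lies in the left hand side of $(T_c)$ over $\kappa'$. This subspace commutes with extensions of perfect fields, and $\xi$ was arbitrary. So $(T_c)$ holds.
\end{proof}

\subsection{The higher frames}

\begin{Prop}\label{Pr:nec-m}
Let $m\ge1$, let $\kappa$ be a perfect field over $k$, and let $g\in G(W(\kappa))$. If $\phi_n^{(m)}$ is a gerbe over the image of $g$, then $\Phi(M^{\ge m})+M^{\le m}=M$.
\end{Prop}

\begin{proof}
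Let $R$ be the monomial ring over $\kappa$ in one variable, and let $\xi\in\Fg\otimes W(\kappa)$. We have $e_m\in S_0^m(R)$. Over some quasisyntomic cover $R'$ we can write $\ex(\xi e_m)=\gamma_g(\ex(y))$ with $y\in\Fg(\bar S^m(R'))_\mu$. Choose $\ell$ by Lemma \ref{Le:ell}. The map $\theta_m$ on $\bar S_0^m(R')$ kills all products, and $\theta_m(e_m)\ne0$. On $\bar S^m_i(R')$ we have $\theta_m\tau_i=0$ for $i>m$, and $\theta_m\sigma_i=0$ for $i<m$ because then $\sigma_i=p^{m-i}\sigma_m$. Lemma \ref{Le:error} now shows that the reduction of $\xi$ lies in $(\Phi(M^{\ge m})+M^{\le m})\otimes\kappa'$.
\end{proof}

\section{Geometric conclusions}\label{Se:conclusions}

\subsection{The gerbe theorems}

\begin{proof}[Proof of Theorem \ref{Th:A}]
The algebraic stack $\Disp_n^{G,\mu}$ has the smooth cover $G(W_n(-))$; see \cite[\S7.1]{Lau}. Let $R=P/J$ be qrsp with $P=R^\flat$. Since $W(P)=\lim_jW_{n+j}(P/F^j(J))$ is a limit of nil thickenings of $W_n(R)$, every $\bar g\in G(W_n(R))$ lifts to $G(W(P))$.

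If $\bar g$ is transversal at all points, then Proposition \ref{Pr:suff} applies to all qrsp $R$-algebras, and $\phi_n$ is a gerbe over $\bar g$ by Lemma \ref{Le:fibers}. Conversely, if $\phi_n$ is a gerbe over $\bar g$, then the same holds over each residue field of $R$, and $\bar g$ is transversal at all points by Proposition \ref{Pr:nec}.

In particular, transversality depends only on the isomorphism class of a display. By Lemma \ref{Le:ring}, applied to the perfection of the coordinate ring of $G_k$, it defines an open subscheme of $G_k$ and thus of $G(W_n(-))$. This open subscheme descends to $\Disp_n^{G,\mu}$. The theorem follows because both conditions in it are local on $\Spec R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:B}]
The first assertion follows from Lemma \ref{Le:fibers} and Proposition \ref{Pr:bounded}. Let $G$ be reductive and $\kappa=\bar k$. There are Borel subgroups $B^\pm$ of $G_\kappa$ with $M^{\ge1}\subseteq\Lie B^+$ and $\Lie B^-\subseteq M^{\le0}$. Choose $g\in G(W(\kappa))$ whose reduction conjugates the Frobenius twist of $B^+$ to $B^-$. Then $\Phi(M^{\ge m})\subseteq M^{\le0}$. If $\phi_n^{(m)}$ is a gerbe, Proposition \ref{Pr:nec-m} gives $M=M^{\le m}$.
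\end{proof}

\begin{Remark}
The ideal $K=\bar S^l/\bar S^{l+1}$ is annihilated by $\bar S^1$. By Lemma \ref{Le:error}, the fibers of $\Disp_n^{G,\mu,(l+1)}\to\Disp_n^{G,\mu,(l)}$ are locally the Picard stacks of the complexes $\sigma_g-\tau:\Fg(K)_\mu\to\Fg\otimes K_0$, which depend only on the underlying display. So for $m$-bounded $\mu$, Theorem \ref{Th:B} factors $\phi_n$ into an abelian gerbe and $m-1$ such linear steps, also outside the transversal locus.
\end{Remark}

\subsection{Failure of representability}

\begin{proof}[Proof of Theorem \ref{Th:C}]
After enlarging the algebraically closed field $\kappa$, we may assume that the point is given by some $g\in G(W(\kappa))$. Let $R_1$ and $R_2$ be the monomial rings over $\kappa$ in one and two variables, and let $\iota:R_1\to R_2$ be the injective homomorphism $x^a\mapsto(x_1x_2)^a$. Both rings are nil thickenings of $\kappa$. So $X(R_1)\to X(R_2)$ is injective for every algebraic space $X$ over $\kappa$, as one sees on an affine \'etale chart. Since $\ul A_n$ is a sheaf \cite[\S6.5]{Lau}, it suffices to find $h\ne1$ in $G(\bar S^1(R_1))_\mu$ with $\gamma_g(h)=1$ and $\iota(h)=1$.

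Let $b\ge2$ be the largest weight and let $d=b-p^{-2}$. Then $|d|=b-1$ and $|pd|=pb-1>b$. Let $\xi$ be a basis vector of $\Fg^b$, let $\eta=\Ad(g)(1\otimes F)(\xi)$, and put
\[
y=p^{n-1}(\xi\langle d\rangle+\eta\langle pd\rangle),\qquad h=\ex(y).
\]
We have $h\ne1$, because $f_{d,b}=pe_d$ belongs to a topological basis of $\NNN^b$. By \eqref{Eq:linear}, $\sigma_g(y)=\tau(y)=p^{n-1}\eta e_{pd}$ modulo $p^n$. Moreover $e_{pd}^2\in pA$, since $\nu(2pd)-2\nu(pd)\ge|2d|-2|d|=1$. So $\gamma_g(h)=1$ by Lemma \ref{Le:error}.

Finally, $\iota(e_a)=p^{\nu(a)}e_{(a,a)}$. Since $|(d,d)|=2b-2\ge b$, we get $\iota(f_{d,b})\in p\NNN^b$. Since $\nu(pd)\ge1$, we get $\iota(f_{pd,i})\in p\NNN^i$ for $i\le b$. Hence $\iota(h)=1$.
\end{proof}

\subsection{Examples}\label{Se:examples}

The subspaces $C(1,\dots,1,p,\dots)$ in $(T_1)$ decrease with $n$, lie between $M^{\le0}$ and $M^{\le1}$, and each determines the next. So the open subsets of $n$-transversal elements of $G_k$ decrease with $n$, and they are constant for $n>\operatorname{rk}\Fg^1$.

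\begin{Example}
Let $\mu$ be defined over $\ZZ_p$. If $\Ad(g)$ preserves all $M^{\ge c}$, then $g$ is $n$-transversal, because the second summand in $(T_c)$ contains $M^{<c}$. This applies to $g=1$, so $\phi_n$ is a gerbe over a dense open substack if $G_k$ is connected. It applies to all $g$ if $G$ is the parabolic subgroup with non-negative weights in a reductive group. In that case $\phi_n$ is a gerbe everywhere, however large the weights are.
\end{Example}

\begin{Example}
Assume that $\Phi$ permutes a homogeneous basis of $M$. For a basis vector $\xi$ let $w(\xi)$ be the sequence of the weights of $\xi,\Phi\xi,\Phi^2\xi,\dots$. Then $C(c_1,c_2,\dots)$ is spanned by the $\xi$ with $w(\xi)<(c_1,c_2,\dots)$ lexicographically. For $p$-bounded $\mu$, it follows that $g$ is $n$-transversal if and only if no $w(\xi)$ begins with $(a,1,\dots,1,a')$, where $a\le0$, $a'\ge2$, and there are fewer than $n$ ones.

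Let $G$ be the Weil restriction of $\GL_2$ from $W(k)$ to $\ZZ_p$, let $g=1$, and let $\mu$ have the components $\operatorname{diag}(t^{a_j},1)$, listed in the order in which Frobenius permutes the factors. For $(a_j)=(0,1,\dots,1,2)$ with $r$ ones, $\phi_n$ is a gerbe over $g$ if and only if $n\le r$. For $(a_j)=(1,a)$ with $a\ge1$, it is a gerbe over $g$ if and only if $a\le2p$. In the second case $(T_1)$ always holds, and the restriction comes from $(T_2)$.
\end{Example}

\begin{Example}\label{Ex:syntomic}
Let $k=\FF_p$ and $g=1$. For $i\ge1$ let $\ZZ/p^n(i)$ be the kernel of $\sigma_i-\tau_i:\NNN^i/p^n\to A/p^n$, the syntomic sheaf of weight $i$. The inertia of $\phi_n$ at $g$ consists of the graded points of $G$ with values in $\bigoplus_i\ker(\sigma_i-\tau_i\mid\bar S^1_i)$. For $i\le0$ this kernel is zero, since $\varphi^n$ kills $\bar S_0^1$. For $i\ge1$ it is all of $\ZZ/p^n(i)$, since on the truncated Witt frame $\sigma_i$ is bijective and $\tau_i\sigma_i^{-1}=p^{i-1}V$ is nilpotent. So the inertia is
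\[
G\Bigl(\bigoplus_{i\ge1}\ZZ/p^n(i)\Bigr)_\mu,
\]
an iterated central extension of the sheaves $\Fg^i\otimes\ZZ/p^n(i)$ for $i\ge1$.
\end{Example}

\end{document}
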